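\documentclass{amsart}

\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SN}{\mathbf{S}_N}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\lhdim}{\dim_{\mathrm H}^{\mathrm{loc}}}
\newcommand{\ubdim}{\overline{\dim}_{\mathrm B}}

\begin{document}

\title[The Fibonacci quantum Ising chain]{The energy spectrum of the Fibonacci quantum Ising chain: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Yessen's theorem on the multifractal structure of the energy spectrum of the Fibonacci quantum Ising chain. After discarding certain large terms, we rewrite the trace recursion as a fixed point equation that maps a polydisc strictly into itself, for every positive value of the Fricke--Vogt invariant. The Schwarz lemma then replaces the hyperbolic and partially hyperbolic dynamics of the earlier proofs. We obtain equality of the box-counting and Hausdorff dimensions for all couplings. We also correct the original statement on the critical curve, where the dimension equals one.
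\end{abstract}

\maketitle

\section{Introduction}

Much of the rigorous theory of one-dimensional Fibonacci models rests on the trace map, a polynomial recursion for traces of transfer matrices that goes back to \cite{KKT,OPRSS}. W.~N.~Yessen \cite{Y} applied it to the quantum Ising chain with Fibonacci couplings. His main theorem \cite[Theorem 3.5]{Y} says that the spectra of the periodic approximants converge to a Cantor set of measure zero, whose local Hausdorff dimension is continuous and nowhere locally constant. This had been conjectured in \cite{Y1}, and proved there for nearly equal couplings. We reprove the theorem for all couplings. The other results of \cite{Y}, on sums of spectra and on the classical chain, are not considered here.

\subsection{Earlier proofs}

The proof in \cite{Y} starts from the uniform hyperbolicity of the trace map on the level surfaces of the Fricke--Vogt invariant. This is due to M.~Casdagli \cite{Cas} and to D.~Damanik and A.~Gorodetski \cite{DG1} for large and small values of the invariant, respectively. For all positive values it is due to S.~Cantat \cite{Can}, who used the holomorphic dynamics of H\'enon-like maps. One then constructs center-stable manifolds, controls their tangencies with the line of initial conditions, and estimates holonomies \cite{Y1,Y2}. Two more inputs are the analyticity of the dimension of a horseshoe (see \cite{Pol}) and the weak coupling limit of that dimension \cite{DG2}. The same ingredients underlie the later model-independent formula for the local dimension \cite[Theorem 6.5]{DFG}. For the Fibonacci Schr\"odinger operator, tangencies were excluded in \cite{DGY}.

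\subsection{The present proof}

We use none of these results. From a bounded sequence of traces we discard terms greedily, in order of size, always keeping the neighbors of a discarded term. In angular coordinates each remaining term is then an average built from its two remaining neighbors. Since $\{\zeta:0<\operatorname{Re}\zeta<\pi,\ |\cos\zeta|<1\}$ is convex, these averages define a strict holomorphic self-map of a polydisc (Lemma \ref{lem:disc}). This one fact gives the coding of the spectrum, the distortion estimates and the analytic dependence on the invariant. The outside tools are Floquet theory, the Schwarz lemma, and textbook facts about pressure on a shift with four symbols.

Several ideas are borrowed. The combinatorics of our code is that of L.~Raymond's band types \cite{Ray}. It was used for dimension estimates at large coupling, for instance in \cite{FLW}. R.~Band, S.~Beckus and R.~Loewy \cite{BBL1,BBL2} extended it to Sturmian Schr\"odinger operators at all couplings, by a different method. Solving a recursion for its middle term to obtain a contraction is the anti-integrable method of S.~Aubry and G.~Abramovici \cite{AA}. Contraction of strict holomorphic self-maps is the principle of \cite{EH}. Section \ref{sec:reduction} consists of standard arguments, included for completeness.

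\section{The Fibonacci substitution sequence and symbolic dynamics}

We write $c,C$ for positive constants, and $X\asymp Y$ if $cY\le X\le CY$. The open disc of radius $r$ about $0$ is $\D_r$, and $\D=\D_1$.

\subsection{The Fibonacci substitution sequence}

Let $u^{(0)}=b$, $u^{(1)}=a$ and $u^{(k+1)}=u^{(k)}u^{(k-1)}$. The word $u^{(k)}$ has length $F_k\asymp\phi^k$, where $\phi$ is the golden mean. These words converge to the fixed point $u$ of the substitution $a\mapsto ab$, $b\mapsto a$. Fix a two-sided sequence $\omega$ in the hull of $u$; it has the same finite subwords as $u$. We need two standard facts \cite[Chapter 2]{Lot}. The square $u^{(k)}u^{(k)}$ occurs in $u$ for $k\ge1$, and a subword of $u$ of length $L$ contains $L/\phi+O(1)$ letters $a$.

\subsection{Pressure on a subshift of finite type}

Let $(\mathcal E,T)$ be a mixing two-sided subshift of finite type. For an allowed word $w$ of length $N$, let $[w]$ be the set of $e\in\mathcal E$ with $e_0\cdots e_{N-1}=w$. For $0<\rho<1$, let $\mathcal F_\rho$ be the Banach algebra of functions $g$ on $\mathcal E$ such that $|g(e)-g(e')|=O(\rho^L)$ whenever $e_j=e'_j$ for $|j|<L$. For real $g$ put
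\[
\SN g=\sum_{j=0}^{N-1}g\circ T^j,\qquad
P(g)=\lim_{N\to\infty}\frac1N\log\sum_{|w|=N}\sup_{[w]}\exp\SN g .
\]

\begin{thm}[{\cite[Chapter 1]{Bow}, \cite[Chapter 5]{Rue}}]\label{thm:pressure}
The function $P$ is real analytic on the real part of $\mathcal F_\rho$. For each real $g\in\mathcal F_\rho$ there is a probability measure $\mu$, the Gibbs measure of $g$, such that
$\mu[e_0\cdots e_{N-1}]\asymp\exp(\SN g(e)-NP(g))$ uniformly in $e$ and $N$.
\end{thm}

\section{Description of the model and main result}

Let $p(a),p(b)>0$ be distinct. Consider the Hamiltonian
\[
-\sum_i\big(J_i\sigma^{(x)}_i\sigma^{(x)}_{i+1}+\sigma^{(z)}_i\big),\qquad J_i\in\{p(a),p(b)\}.
\]
The free fermion reduction of \cite{LSM} expresses its single-particle energies through the operator $(\mathcal G\psi)_i=\psi_i+J_i\psi_{i+1}$ on $\ell^2(\Z)$. In the units of \cite[Section 4.2]{Y}, a real number $E$ is an energy if and only if $E^2$ belongs to the spectrum of
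\begin{equation}\label{eq:jacobi}
\mathcal J=\mathcal G\mathcal G^*,\qquad
(\mathcal J\psi)_i=J_{i-1}\psi_{i-1}+(1+J_i^2)\psi_i+J_i\psi_{i+1}.
\end{equation}
Let $\Sigma_k\subset[0,\infty)$ be this spectrum when the couplings follow the periodic repetition of $u^{(k)}$, and let $\Sigma$ be the spectrum when $J_i=p(\omega_i)$. Put
\[
\sigma_k=\{E:E^2\in\Sigma_k\},\qquad B_\infty=\{E:E^2\in\Sigma\},\qquad
\kappa=\frac14\left(\frac{p(a)}{p(b)}-\frac{p(b)}{p(a)}\right)^2 .
\]
We call the couplings \emph{critical} if $p(a)^\phi p(b)=1$. This is the usual criticality condition for the chain \cite{Pfe}. The local Hausdorff dimension of a set $A$ at $E$ is
$\lhdim(A,E)=\lim_{\delta\to0}\hdim(A\cap(E-\delta,E+\delta))$.

\begin{thm}\label{thm:main}
The sets $\sigma_k$ converge to $B_\infty$ in the Hausdorff metric, and the following hold.
\begin{enumerate}[i.]
\item $B_\infty$ is a Cantor set of zero Lebesgue measure. The function $E\mapsto\lhdim(B_\infty,E)$ is continuous on $B_\infty$, and is not constant on any nonempty relatively open subset. For noncritical couplings $0<\hdim B_\infty<1$. For critical couplings $\hdim B_\infty=1$.
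\item The box-counting dimension of $B_\infty$ exists and equals $\hdim B_\infty$.
\item $\hdim B_\infty$ is a continuous function of $(p(a),p(b))$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 3.5]{Y} with one extension and one correction. Statement ii is proved there only for $p(b)$ close to $p(a)$. On the other hand, the arXiv version of \cite{Y} asserts that $\hdim B_\infty<1$ for all distinct couplings, and this is false for critical ones. The argument there takes the traces at $E=0$ to be unbounded, whereas by \eqref{eq:zero} below they are bounded exactly in the critical case. In the terminology of \cite{Y}, $B_\infty$ is a moderate um-set off the critical curve and a full moderate um-set on it. An analogous exceptional set for Jacobi matrices appears in \cite[Theorem 2.3]{Y2}.
\end{rem}

\section{Proof of the main result}

We work with the variable $t=E^2$ until the last subsection.

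\subsection{Reduction to the trace map}\label{sec:reduction}

The convergence statement is an instance of a known localization argument; compare \cite{AMS,BBC}.

\begin{lem}\label{lem:operator}
In the Hausdorff metric, $\Sigma_k\to\Sigma$, and $\Sigma$ depends continuously on the couplings. For critical couplings, $0$ is a non-isolated point of $\Sigma$.
\end{lem}

\begin{proof}
Let $\mathcal J'$ and $\mathcal J''$ be operators \eqref{eq:jacobi} whose coupling sequences have the same subwords of length $2L$. Let $\eta_m(i)$ be the multiple of $\max(0,L-|i-m|)$ for which $\sum_m\eta_m(i)^2=1$. Then $\sum_m|\eta_m(i+1)-\eta_m(i)|^2\le CL^{-2}$. Given $t$ in the spectrum of $\mathcal J'$, take a unit vector $\psi$ with $\|(\mathcal J'-t)\psi\|\le1/L$. Commuting $\mathcal J'$ with $\eta_m$ gives
\[
\sum_m\|(\mathcal J'-t)\eta_m\psi\|^2\le CL^{-2}=CL^{-2}\sum_m\|\eta_m\psi\|^2 .
\]
So some $\eta_m\psi$ is an approximate eigenvector of $\mathcal J'$ with relative error $C/L$. It involves only $2L$ consecutive couplings, so a translate of it serves for $\mathcal J''$. Hence the two spectra are within $C/L$ of each other. For fixed $L$ and large $k$, this applies to $\omega$ and the repetition of $u^{(k)}$. Continuity of $\Sigma$ follows from norm continuity of $\mathcal J$.

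The solutions of $\mathcal G^*\psi=0$ satisfy $\psi_{i+1}=-J_i\psi_i$. For critical couplings the sums of $\log p$ over subwords of $u$ are bounded, so a nonzero solution has $|\psi_i|\asymp1$. Truncating it shows that $0\in\Sigma$. Since $\ker\mathcal J=\ker\mathcal G^*=\{0\}$ in $\ell^2$, the point $0$ is not an eigenvalue, so it is not isolated.
\end{proof}

The transfer matrix of \eqref{eq:jacobi} across a coupling $J$ is
\[
M(J)=\frac1J\begin{pmatrix}t-1-J^2&-1\\ J^2&0\end{pmatrix}.
\]
Put $M_0=M(p(b))$, $M_1=M(p(a))$, $M_{k+1}=M_{k-1}M_k$, and $x_k(t)=\frac12\operatorname{Tr}M_k$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:rec}
x_{k+2}+x_{k-1}=2x_kx_{k+1},
\end{equation}
with
\[
x_{-1}=\frac{p(a)^2+p(b)^2}{2p(a)p(b)},\qquad
x_0=\frac{t-1-p(b)^2}{2p(b)},\qquad
x_1=\frac{t-1-p(a)^2}{2p(a)} .
\]
An \emph{orbit} is any real sequence $(x_k)_{k\in\Z}$ satisfying \eqref{eq:rec}. Its Fricke--Vogt invariant
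\[
V=I(x_{k+2},x_{k+1},x_k),\qquad I(x,y,z)=x^2+y^2+z^2-2xyz-1,
\]
does not depend on $k$. Solving this quadratic equation, we get
\begin{equation}\label{eq:roots}
\{x_{k-1},x_{k+2}\}=\Big\{x_kx_{k+1}\pm\sqrt{V+(1-x_k^2)(1-x_{k+1}^2)}\Big\}.
\end{equation}
For the orbit of $t$, substitution gives $V=V(t)=\kappa t$. At $t=0$ the vector $(1,-1)$ is an eigenvector of $M(J)$ with eigenvalue $-J$. Hence
\begin{equation}\label{eq:zero}
|x_k(0)|=\cosh s_k,\qquad s_k=\text{the sum of $\log p$ over the letters of $u^{(k)}$}.
\end{equation}

A \emph{band} of $x_k$ is a component of $\{t\in\R:|x_k(t)|<1\}$. By Floquet theory \cite[Chapter 7]{Tes}, $\Sigma_k=\{|x_k|\le1\}$, and $x_k$ maps each band diffeomorphically onto $(-1,1)$. Moreover, the solutions of $x_k(t)=\cos\theta$ are the eigenvalues of the Hermitian matrix obtained from \eqref{eq:jacobi} on $\Z/F_k\Z$ by multiplying the off-diagonal entries by $\exp(\pm\mathrm i\theta/F_k)$. The $\theta$-derivative of this matrix has norm $O(1/F_k)$. This gives the familiar bounds (compare \cite{DS})
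\begin{equation}\label{eq:floquet}
|x_k'|\ge c\phi^k\sqrt{1-x_k^2}\quad\text{on each band},\qquad \text{band length}\le C\phi^{-k}.
\end{equation}

The next lemma is a form of A.~S\"ut\H o's escape criterion \cite{Sut}.

\begin{lem}\label{lem:escape}
If $t>0$ belongs to $\Sigma$, then $\min(|x_k(t)|,|x_{k+1}(t)|)<1$ for all large $k$, uniformly for $t$ in compact subsets of $(0,\infty)$. For noncritical couplings, $0\notin\Sigma$.
\end{lem}

\begin{proof}
For $\delta>0$ consider the condition
\begin{equation}\label{eq:escape}
|x_k|,|x_{k+1}|\ge1,\qquad |x_{k+2}|\ge|x_kx_{k+1}|+\delta .
\end{equation}
It passes from $k$ to $k+1$, since $|x_{k+3}|\ge2|x_{k+1}x_{k+2}|-|x_k|\ge|x_{k+1}x_{k+2}|+\delta$. So from then on $|x_j|$ grows by at least $\delta$ at each step. At a later index \eqref{eq:escape} therefore holds, with $\delta/2$, on a neighborhood of $t$. That neighborhood misses $\Sigma_j$ for large $j$, so $t\notin\Sigma$.

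Now let $t>0$ and $|x_k|,|x_{k+1}|\ge1$. By \eqref{eq:roots}, one of $x_{k-1},x_{k+2}$ has modulus at least $|x_kx_{k+1}|+\sqrt V$. If it is $x_{k-1}$, the same argument run backwards gives $|x_0|\ge k\sqrt V$, which is impossible for large $k$. So it is $x_{k+2}$, and $t\notin\Sigma$.

For noncritical couplings, $s_k/F_k$ has a nonzero limit. By \eqref{eq:zero}, condition \eqref{eq:escape} holds at $t=0$ for large $k$, with $\delta=\sinh s_k\sinh s_{k+1}>0$.
\end{proof}

\subsection{Coding of bounded orbits}

Consider an orbit with $V>0$. An \emph{edge} is a pair of indices $(k,k+\ell)$ with $\ell\in\{1,2\}$ and $|x_k|,|x_{k+\ell}|<1$. The remaining member of the triple $x_k,x_{k+1},x_{k+2}$ is
\begin{equation}\label{eq:edge}
x_{k+3-\ell}=x_kx_{k+\ell}+\epsilon\sqrt{V+(1-x_k^2)(1-x_{k+\ell}^2)},\qquad\epsilon=\pm1 .
\end{equation}
We call $(\ell,\epsilon)$ the \emph{symbol} of the edge. The invariant, the symbol and the two end values can be prescribed freely, and they determine the orbit.

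Let $(k-\ell,k)$ and $(k,k+\ell')$ be edges with symbols $(\ell,\epsilon)$ and $(\ell',\epsilon')$. Put
\[
y=x_k=\cos\theta\quad(0<\theta<\pi),\qquad n=\ell+\ell'-1,\qquad R=\sqrt{1+\frac V{1-y^2}} .
\]
List the terms from $x_{k-\ell}$ to $x_{k+\ell'}$, omitting $x_k$, as $z_0,\dots,z_n$. The intermediate terms $z_1,\dots,z_{n-1}$ are the neighbors of $x_k$ that the two edges skip. By \eqref{eq:rec}, $z_{i+1}+z_{i-1}=2yz_i$. Put $\alpha=\arccos(\epsilon z_0/R)$. Then \eqref{eq:edge} reads $z_1-yz_0=\epsilon R\sin\theta\sin\alpha$, so
\[
z_i=\epsilon R\cos(i\theta-\alpha).
\]
Since $|z_n|<R$, we can write $n\theta-\alpha=m\pi+\beta$ with $m\in\Z$ and $0<\beta<\pi$. By \eqref{eq:rec} and \eqref{eq:edge}, $\epsilon'$ is the sign of $(-1)^{\ell'}(z_{n-1}-yz_n)$, and $z_{n-1}-yz_n=\epsilon R\sin\theta\sin(n\theta-\alpha)$. Therefore
\begin{equation}\label{eq:beta}
\beta=\arccos\big((-1)^m\epsilon z_n/R\big),\qquad \epsilon'=(-1)^{m+\ell'}\epsilon .
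\end{equation}

\begin{defn}
The index $k$ is \emph{admissible} for these two edges if $0\le m\le n-2$. A \emph{chain} is a finite or infinite increasing sequence of indices $k_j$ such that each $(k_j,k_{j+1})$ is an edge and each interior index is admissible. Its \emph{code} is the sequence of the symbols $e_j$ of the edges $(k_j,k_{j+1})$.
\end{defn}

\begin{lem}\label{lem:dichotomy}
If $k$ is admissible, then $|z_i|>\sqrt{1+V}\,|y|$ for some $0<i<n$. Otherwise $|z_i|<|y|$ for all $0<i<n$.
\end{lem}

\begin{proof}
For $n=1$ the index is not admissible and there is nothing to prove. Let $n\ge2$. Admissibility means $0<n\theta-\alpha<(n-1)\pi$. Replacing $(\theta,\alpha)$ by $(\pi-\theta,\pi-\alpha)$ preserves this condition and all the moduli. So we may assume $\theta\le\pi/2$, and then the condition is $\alpha<n\theta$.

If it holds, then $|i\theta-\alpha|<\theta$ for some $0<i<n$, and $|z_i|>R\cos\theta\ge\sqrt{1+V}\,y$.

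If it fails, put $\alpha_0=\arccos(1/R)$. Since $|z_0|,|z_n|<1$, both $\alpha$ and $\alpha-n\theta$ lie in $(\alpha_0,\pi-\alpha_0)$. For $0<i<n$ the angle $\alpha-i\theta$ then lies in $(\alpha_0+\theta,\pi-\alpha_0-\theta)$, so $|z_i|<R\cos(\alpha_0+\theta)\le\cos\theta=y$.
\end{proof}

\begin{lem}\label{lem:chain}
An orbit with $V>0$ has at most one infinite chain starting at a given index $k_0$. It has one if $|x_{k_0}|<1$ and $\min(|x_k|,|x_{k+1}|)<1$ for all $k>k_0$.
\end{lem}

\begin{proof}
Suppose that $k$ belongs to one of two such chains but not to the other. By Lemma \ref{lem:dichotomy}, the first chain skips a neighbor $k'$ of $k$ with $|x_{k'}|>\sqrt{1+V}\,|x_k|$. The second chain skips $k$, so it contains $k'$. Repeating the argument gives unbounded values on the two chains, which is absurd.

For existence, first consider the indices in $(k_0,L]$. Among those not yet decided, discard one with the largest $|x_k|$ and keep its undecided neighbors. Repeat until all are decided. No two discarded indices are adjacent, and every kept index $k$ has a discarded neighbor $k'$ with $|x_{k'}|\ge|x_k|$. Letting $L\to\infty$ along a subsequence gives a partition of all $k>k_0$ with the same two properties. By hypothesis, $|x_k|<1$ at every kept index. By Lemma \ref{lem:dichotomy}, $k_0$ and the kept indices form a chain.
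\end{proof}

By \eqref{eq:beta}, the possible transitions in a code are
\[
(2,\epsilon)\to(2,\pm1),\qquad(2,\epsilon)\to(1,-\epsilon),\qquad(1,\epsilon)\to(2,\epsilon),
\]
and each of them determines $n$ and $m$. They define a mixing subshift $\mathcal E$ on four symbols. To each transition we attach the function
\[
\Phi(y_-,y,y_+,V)=\cos\frac{m\pi+\arccos(\epsilon y_-/R)+\arccos((-1)^m\epsilon y_+/R)}{n},
\]
where $R=R(y,V)$ is as above. The relation $n\theta=m\pi+\alpha+\beta$ says that the values $y_j=x_{k_j}$ along a chain with code $e$ satisfy
\begin{equation}\label{eq:system}
y_j=\Phi_{e_{j-1}e_j}(y_{j-1},y_j,y_{j+1},V)
\end{equation}
at each interior index. Conversely, take a solution of \eqref{eq:system} in $(-1,1)$, and the orbit determined by one of its edges. Reading the computation above backwards, one edge at a time, shows that this orbit has a chain with values $y_j$ and code $e$.

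\subsection{The contraction}

Fix a compact interval $\mathcal V\subset(0,\infty)$. Constants may depend on it.

\begin{lem}\label{lem:disc}
There are radii $r<r'<1<r''$ and a complex neighborhood $\mathcal U$ of $\mathcal V$ such that each $\Phi$ is a holomorphic map
\[
\D_{r''}\times\D_{r'}\times\D_{r''}\times\mathcal U\longrightarrow\D_r .
\]
Also, $|\Phi|<r$ on $\D^3\times\mathcal V$.
\end{lem}

\begin{proof}
We use principal branches. The function $\arccos$ maps $\D$ onto
\[
\mathcal L=\{\zeta:0<\operatorname{Re}\zeta<\pi,\ |\sinh\operatorname{Im}\zeta|-\sin\operatorname{Re}\zeta<0\}.
\]
This set is convex, being a sublevel set of a convex function on a strip. Its closure contains $0$ and $\pi$.

For $y\in\D$ we have $\operatorname{Re}(1-y^2)^{-1}>1/2$, so $\operatorname{Re}R^2>1+V/2$. Choose $r''>1$ with $(r'')^2<1+\frac12\min\mathcal V$. For $|y_\pm|\le r''$, $y\in\D$ and $V\in\mathcal V$, both arccosines in $\Phi$ lie in a fixed compact subset of $\mathcal L$. The argument of the cosine is their average if $n=2$. If $n=3$, it is their average with $m\pi\in\{0,\pi\}$. By convexity it stays in a compact subset of $\mathcal L$, so $\sup|\Phi|<1$. Choose $r<r'$ strictly between this supremum and $1$. For $|y|\le r'$, the bound $|\Phi|<r$ persists for complex $V$ near $\mathcal V$, by compactness.
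\end{proof}

A \emph{problem with ends $i<i'$}, where $i=-\infty$ and $i'=\infty$ are allowed, is the system \eqref{eq:system} for $i<j<i'$. Its data are a code, a value $V\in\mathcal U$, and a boundary value in $\D_{r''}$ at each finite end. Put $\rho=r/r'$.

\begin{lem}\label{lem:solve}
Each problem has exactly one solution with all unknowns in $\overline{\D}_r$. The solution is holomorphic in $V$ and the boundary values, and is real when they are real. If two problems with the same $V$ have the same symbols, ends and boundary values within distance $L$ of $j$, then their solutions at $j$ differ by $O(\rho^L)$.
\end{lem}

\begin{proof}
Give the sequences in $\overline{\D}_r$ the supremum of the hyperbolic distances of $\D_{r'}$. By Lemma \ref{lem:disc} and the Schwarz--Pick lemma, the right side of \eqref{eq:system} contracts this bounded complete space by the factor $\rho$. The iterates of the zero sequence converge to the solution with uniform error $O(\rho^L)$ after $L$ steps. They are holomorphic in the data, and real for real data. For the two problems in the statement, the first $L-1$ iterates agree at $j$.
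\end{proof}

By the last assertion of Lemma \ref{lem:disc}, the values along any chain with $V\in\mathcal V$ are given by this solution. We shall use Cauchy's estimates freely. For boundary values in $[-1,1]$ and $V\in\mathcal V$, they bound the first and second derivatives of each $y_j$ uniformly. They also extend the estimate $O(\rho^L)$ to derivatives in a common boundary value.

Consider a real problem with right end $j+1$ and $y_{j+1}=z\in[-1,1]$. By uniqueness, $y_{j-1}$ depends on $z$ only through $y_j$. Differentiating \eqref{eq:system} gives
\[
\Big(1-\frac{\partial\Phi}{\partial y}-\frac{\partial\Phi}{\partial y_-}\frac{\partial y_{j-1}}{\partial y_j}\Big)\frac{\partial y_j}{\partial z}
=\frac{\partial\Phi}{\partial y_+}=\pm\frac{\sin\theta}{nR\sin\beta}.
\]
The bracket is bounded, and the right side is bounded away from zero because $|y_j|\le r$. Thus
\begin{equation}\label{eq:nonzero}
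|\partial y_j/\partial y_{j+1}|\asymp1 .
\end{equation}

For $e\in\mathcal E$, let $y_j(e,V)$ solve the problem with ends $\pm\infty$. Let $Y_{e,V}(z)$ be the value at $0$ of the solution with ends $-\infty,1$ and $y_1=z$. For $V\in\mathcal V$ define
\[
\chi_V(e)=-\log\big|Y'_{e,V}(y_1(e,V))\big| .
\]
By Lemma \ref{lem:solve}, the functions $e\mapsto Y'_{e,V}(y_1(e,V))$, $V\in\mathcal U$, form a bounded family in $\mathcal F_\rho$. They are holomorphic in $V$ for each $e$, hence holomorphic as an $\mathcal F_\rho$-valued map. With \eqref{eq:nonzero}, this shows that $V\mapsto\chi_V\in\mathcal F_\rho$ is real analytic.

In the problem with ends $-\infty,N$, the chain rule and Lemma \ref{lem:solve} give
\begin{equation}\label{eq:product}
\exp(-\SN\chi_V(e))=|\partial y_0/\partial y_N|=O(\rho^N)\qquad\text{at }y_N=y_N(e,V).
\end{equation}
So $s\mapsto P(-s\chi_V)$ has slope at most $\log\rho<0$, and it is positive at $s=0$. Let $D(V)>0$ be its zero. By Theorem \ref{thm:pressure} and the implicit function theorem, $D$ is real analytic on $(0,\infty)$. It does not depend on the couplings.

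\subsection{Local structure of the spectrum}

We write $\ubdim$ for the upper box-counting dimension.

\begin{prop}\label{prop:local}
Let $t_0\in\Sigma$ with $t_0>0$. As a neighborhood $U$ shrinks to $t_0$, both $\hdim(\Sigma\cap U)$ and $\ubdim(\Sigma\cap U)$ tend to $D(V(t_0))$. Moreover, $D(V(t_0))<1$.
\end{prop}

\begin{proof}
Let $\mathcal V$ be a neighborhood of $V_0=V(t_0)$. By Lemma \ref{lem:escape}, we can choose a large $k_0$ and an arbitrarily short compact interval $U$ around $t_0$ such that $V(U)\subset\mathcal V$, $|x_{k_0}|<1$ on $U$, and Lemma \ref{lem:chain} applies to every $t\in\Sigma\cap U$. All chains below start at $k_0$.

For a word $w$, let $k(w)$ be the last index of a chain with code $w$. Let $X_w$ be the set of $t\in U$ whose orbit has such a chain. It is open in $\{t\in U:|x_{k(w)}(t)|<1\}$. It is also closed there, because interior values stay in $[-r,r]$, and \eqref{eq:edge} and \eqref{eq:system} pass to limits.

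\smallskip
\emph{Step 1: derivatives.} Let $t\in X_w$ and $e\in[w]$, with $|w|=N$. Put $\xi_j=x'_{k_j}(t)$. For $0<j<N$ and parameters near $t$, the trace $x_{k_j}$ is the value at $j$ of the solution with ends $0,j+1$ and boundary values $x_{k_0},x_{k_{j+1}}$. Differentiating in $t$ gives
\[
\xi_j=a_j\xi_{j+1}+O(1),\qquad a_j=\partial y_j/\partial y_{j+1}.
\]
As a function of $y_{j+1}$, this solution differs from $Y_{T^je,V}$ by $O(\rho^j)$. Also $x_{k_{j+1}}=y_{j+1}(e,V)+O(\rho^j+\rho^{N-j})$. So, using \eqref{eq:nonzero},
\[
-\log|a_j|=\chi_{V(t)}(T^je)+O(\rho^j+\rho^{N-j}).
\]
Since $|x_{k_j}|\le r$, \eqref{eq:floquet} gives $|\xi_j|\ge c\phi^j$. Hence $|a_j\xi_{j+1}|=|\xi_j|(1+O(\phi^{-j}))$. We multiply these relations over $j_0\le j<N$, where $j_0$ is a large constant, and note that $|\xi_{j_0}|\asymp1$. The errors are summable, so
\begin{equation}\label{eq:derivative}
|\xi_N|\asymp\exp\SN\chi_{V(t)}(e)\qquad(N>j_0).
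\end{equation}

\smallskip
\emph{Step 2: nested bands.} Fix a large $N_0>j_0$. Consider the finitely many pairs $(v,\Delta)$ in which $v$ is a word of length $N_0$ and $\Delta\subset X_v$ is a band of $x_{k(v)}$. For each pair, let $K$ be the set of $t\in\Delta$ whose orbit has an infinite chain with code beginning with $v$. By Lemma \ref{lem:operator}, $K\subset\Sigma\cap U$. Bands of large index are short by \eqref{eq:floquet}, and a band of $x_{k(v)}$ inside $U$ that meets $X_v$ lies in $X_v$. So, by Lemma \ref{lem:chain}, the sets $K$ cover a neighborhood of $t_0$ in $\Sigma$. Fix one pair.

Let $w$ properly extend $v$. We claim that $\Delta_w=X_w\cap\Delta$ is a single band of $x_{k(w)}$. It is a union of bands, since it is open and closed in $\{t\in\Delta:|x_{k(w)}|<1\}$ and lies in the compact interval $\Delta'=\{t\in\Delta:|x_{k(v)}|\le r\}$. It remains to show that $x_{k(w)}$ has exactly one zero in $\Delta_w$.

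Let $h(t)$ be the value at $N_0$ of the solution with code $w$, invariant $V(t)$, and boundary values $x_{k_0}(t)$ and $0$. For $t\in\Delta$ we have
\[
t\in\Delta_w\ \text{and}\ x_{k(w)}(t)=0\quad\Longleftrightarrow\quad x_{k(v)}(t)=h(t).
\]
Indeed, if the right side holds, then by uniqueness the solution agrees with the chain of $t$ up to $N_0$, and so generates the same orbit. Now $|h|\le r$, and $h'=O(1)$ uniformly in $w$. On $\Delta'$, the function $x_{k(v)}$ runs through $[-r,r]$ with $|x'_{k(v)}|\ge c\phi^{N_0}$. For $N_0$ large the equation has exactly one solution, which proves the claim.

Put $\Delta_v=\Delta$. If $w'$ properly extends $w$, then $|x_{k(w)}|\le r$ on $\Delta_{w'}$, so $\overline{\Delta_{w'}}\subset\Delta_w$. For $e\in[v]$, the bands $\Delta_N(e)=\Delta_{e_0\cdots e_{N-1}}$ therefore shrink to a point $\tau(e)$, and $\tau[v]=K$. On $\Delta_N(e)$ the invariant varies by $O(\phi^{-N})$, so $\SN\chi_{V(t)}(e)$ varies by $O(1)$. By \eqref{eq:derivative} and the mean value theorem,
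\begin{equation}\label{eq:length}
|\Delta_N(e)|\asymp|\xi_N|^{-1}\asymp\exp\big(-\SN\chi_{V(\tau(e))}(e)\big),
\end{equation}
where $\xi_N$ may be evaluated anywhere in the band. In particular, successive bands have comparable lengths.

\smallskip
\emph{Step 3: separation.} For a transition $e_0e_1$, let $Z(e_0e_1)$ be the set of triples $(y_0,y_1,V)$ that come from problems with ends $0,\infty$, with $y_0\in[-r,r]$, $V\in\mathcal V$ and code beginning with $e_0e_1$. This set is compact by Lemma \ref{lem:solve}. For $e_1\ne e_1'$, the sets $Z(e_0e_1)$ and $Z(e_0e_1')$ are disjoint. A common point would give one orbit with two infinite chains from the same index, contrary to Lemma \ref{lem:chain}. So they are at positive distance.

Let $e,e'\in[v]$, and let $N\ge N_0$ be the first nonnegative index at which they differ. The map $t\mapsto(x_{k_{N-1}},x_{k_N},V)$ sends $\tau(e)$ and $\tau(e')$ into two such sets. By Step 1 and \eqref{eq:length}, its derivative on $\Delta_N(e)$ is $O(|\Delta_N(e)|^{-1})$. Hence
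\begin{equation}\label{eq:separation}
|\tau(e)-\tau(e')|\asymp|\Delta_N(e)| .
\end{equation}

\smallskip
\emph{Step 4: dimensions.} Let $D_0=D(V_0)$, let $\mu$ be the Gibbs measure of $-D_0\chi_{V_0}$, and let $\nu$ be the image under $\tau$ of $\mu|_{[v]}$. Take $t=\tau(e)$ and a small $\delta>0$. By \eqref{eq:separation}, $\tau^{-1}(t-\delta,t+\delta)$ contains one cylinder $[e_0\cdots e_{N-1}]$ and is contained in another, both with $|\Delta_N(e)|\asymp\delta$. By \eqref{eq:floquet}, these $N$ are at most $\log_\phi(C/\delta)$. Also $|\SN\chi_{V(t)}-\SN\chi_{V_0}|=O(N|U|)$. So \eqref{eq:length} and Theorem \ref{thm:pressure} give
\[
c\,\delta^{D_0+\varepsilon}\le\nu(t-\delta,t+\delta)\le C\delta^{D_0-\varepsilon}\qquad(t\in K),
\]
where $\varepsilon\to0$ as $|U|\to0$. The upper bound gives $\hdim K\ge D_0-\varepsilon$, by the mass distribution principle \cite[Chapter 4]{Fal}. The lower bound limits the number of disjoint intervals of radius $\delta$ centered in $K$, and gives $\ubdim K\le D_0+\varepsilon$. This proves the first assertion.

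Finally, choose $N$ with $c\delta\le|\Delta_N(e)|\le\delta/2$. By \eqref{eq:separation}, $\tau[e_0\cdots e_{N-1}]$ is at distance at least $c'\delta$ from the rest of $K$, for some constant $c'>0$. So $(t-\delta,t+\delta)$ contains a gap of $K$ of length comparable to $\delta$. There is therefore an integer $L$ such that, when any short interval is cut into $L$ equal parts, one part misses $K$. Iterating gives $\ubdim K\le\log(L-1)/\log L<1$. Finitely many sets $K$ cover a neighborhood of $t_0$ in $\Sigma$, so $D_0<1$.
\end{proof}

\subsection{The limit of small invariant}

\begin{lem}\label{lem:limit}
We have $D<1$ on $(0,\infty)$, and $D(V)\to1$ as $V\to0$.
\end{lem}

\begin{proof}
Let $p(a)=1$ and let $p(b)$ range over $(0,1)$. Then $\max\Sigma\asymp1$, so by continuity $V(\max\Sigma)=\kappa\max\Sigma$ takes every positive value. Proposition \ref{prop:local} gives $D<1$.

Let $f(x,y,z)=(2xy-z,x,y)$ be the trace map, and put
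\[
S_V=\{I=V\},\qquad Q_V=\{(x,y,z)\in S_V:y^2+z^2\le1+V\}.
\]
Let $(k,k+1)$ be an edge of a two-sided chain. By Lemma \ref{lem:dichotomy},
\[
|x_{k-1}|+|x_{k+2}|>|x_k|+|x_{k+1}|\ge2|x_kx_{k+1}|=|x_{k-1}+x_{k+2}| .
\]
So the product $x_{k-1}x_{k+2}$, which equals $x_k^2+x_{k+1}^2-1-V$ by \eqref{eq:roots}, is negative. Thus $(x_{k+2},x_{k+1},x_k)\in Q_V$.

The map $(\theta,\theta')\mapsto(\cos(\theta+\theta'),\cos\theta,\cos\theta')$ carries the linear map $(\theta,\theta')\mapsto(\theta+\theta',\theta)$, of norm $\phi$, to $f$. Its image contains $Q_0$. It is an immersion except over the singular points of $S_0$, whose coordinates are all $\pm1$ and which lie outside $Q_0$. Hence $\|df^q|_{TS_0}\|\le C\phi^q$ on $Q_0$, with $C$ absolute. By compactness, for each fixed $q$ and all small $V$,
\begin{equation}\label{eq:norm}
\|df^q|_{TS_V}\|\le2C\phi^q\quad\text{on }Q_V .
\end{equation}

Call a word a \emph{$q$-block} if its steps $\ell$ add up to $q$, the first being $1$ and the last being $2$. The number $b_q$ of $q$-blocks that can follow a given symbol $(2,\epsilon)$ satisfies $b_q=2b_{q-2}+b_{q-3}$, and $b_5,b_6,b_7>0$. Since $\phi^3=2\phi+1$, we get $b_q\ge c\phi^q$ for $q\ge5$. So there are at least $(c\phi^q)^L$ words $w$ made of $L$ such blocks, and their cylinders are disjoint.

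Take such a word $w$, of length $N$, and $e\in[w]$. In the problem with ends $-\infty,N$, let $y_N$ pass through $y_N(e,V)$ at unit speed, and put $k_0=0$. By \eqref{eq:edge}, \eqref{eq:nonzero} and \eqref{eq:product}, the point $\mathbf x=(x_2,x_1,x_0)$ moves along $S_V$ with speed at most $C_V\exp(-\SN\chi_V(e))$. The last coordinate of $f^{qL}(\mathbf x)$ is $y_N$, and $f^{qi}(\mathbf x)\in Q_V$ for $0\le i<L$. So \eqref{eq:norm} gives
\[
\exp\SN\chi_V(e)\le C_V(2C\phi^q)^L .
\]
Summing the Gibbs measure of $-D(V)\chi_V$ over the cylinders $[w]$, we obtain
\[
1\ge c_V(c\phi^q)^L(2C\phi^q)^{-D(V)L}.
\]
Letting $L\to\infty$ gives $D(V)\ge\log(c\phi^q)/\log(2C\phi^q)$ for all small $V$. The right side tends to $1$ as $q\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:operator} gives $\sigma_k\to B_\infty$. Put $D(0)=1$. By Lemma \ref{lem:limit}, $D$ is continuous on $[0,\infty)$. On $(0,\infty)$ it is analytic and nonconstant, with values in $(0,1)$. We claim that
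\begin{equation}\label{eq:formula}
\lhdim(B_\infty,E)=D(\kappa E^2)\qquad(E\in B_\infty).
\end{equation}
For $E\ne0$ this is Proposition \ref{prop:local}, since squaring is a local diffeomorphism. By Lemmas \ref{lem:operator} and \ref{lem:escape}, $0\in B_\infty$ exactly in the critical case. It is then a limit of other points of $B_\infty$, whose local dimensions tend to $1$. This proves \eqref{eq:formula}. By compactness,
\begin{equation}\label{eq:max}
\hdim B_\infty=\max_{t\in\Sigma}D(\kappa t).
\end{equation}

By \eqref{eq:formula}, the local dimension is continuous and positive, so $B_\infty$ has no isolated points. It is less than $1$ away from $0$, so $B_\infty$ has measure zero. Hence $B_\infty$ is a Cantor set. Its nonempty relatively open subsets are uncountable, while the level sets of $D$ are countable. So the local dimension is not constant on any of them. By \eqref{eq:max}, $\hdim B_\infty$ equals $1$ in the critical case and lies in $(0,1)$ otherwise. This proves i.

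The lower box-counting dimension is always at least the Hausdorff dimension, which settles ii in the critical case. Otherwise $0\notin B_\infty$. By Proposition \ref{prop:local}, for any $\varepsilon>0$ we can cover $B_\infty$ by finitely many pieces of upper box-counting dimension at most $\hdim B_\infty+\varepsilon$. This proves ii.

Statement iii follows from \eqref{eq:max}, because $D$ is continuous and both $\kappa$ and $\Sigma$ depend continuously on the couplings. \qed

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D 43 (1990), 199--219.

\bibitem{AMS} J. Avron, P. van Mouche and B. Simon, \emph{On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. 132 (1990), 103--118.

\bibitem{BBL1} R. Band, S. Beckus and R. Loewy, \emph{The dry ten Martini problem for Sturmian Hamiltonians}, arXiv:2402.16703.

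\bibitem{BBL2} R. Band, S. Beckus and R. Loewy, \emph{Complete hierarchical structure of the spectral bands in the Kohmoto model}, arXiv:2607.06361.

\bibitem{BBC} S. Beckus, J. Bellissard and H. Cornean, \emph{H\"older continuity of the spectra for aperiodic Hamiltonians}, arXiv:1901.07789.

\bibitem{Bow} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Can} S. Cantat, \emph{Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J. 149 (2009), 411--460.

\bibitem{Cas} M. Casdagli, \emph{Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation}, Comm. Math. Phys. 107 (1986), 295--318.

\bibitem{DFG} D. Damanik, J. Fillman and A. Gorodetski, \emph{Continuum Schr\"odinger operators associated with aperiodic subshifts}, Ann. Henri Poincar\'e 15 (2014), 1123--1144.

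\bibitem{DG1} D. Damanik and A. Gorodetski, \emph{Hyperbolicity of the trace map for the weakly coupled Fibonacci Hamiltonian}, Nonlinearity 22 (2009), 123--143.

\bibitem{DG2} D. Damanik and A. Gorodetski, \emph{Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian}, Comm. Math. Phys. 305 (2011), 221--277.

\bibitem{DGY} D. Damanik, A. Gorodetski and W. Yessen, \emph{The Fibonacci Hamiltonian}, Invent. Math. 206 (2016), 629--692.

\bibitem{DS} P. Deift and B. Simon, \emph{Almost periodic Schr\"odinger operators III}, Comm. Math. Phys. 90 (1983), 389--411.

\bibitem{EH} C. Earle and R. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16 (1970), 61--65.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}, Wiley, 1990.

\bibitem{FLW} S. Fan, Q.-H. Liu and Z.-Y. Wen, \emph{Gibbs-like measure for spectrum of a class of quasi-crystals}, Ergodic Theory Dynam. Systems 31 (2011), 1669--1695.

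\bibitem{KKT} M. Kohmoto, L. Kadanoff and C. Tang, \emph{Localization problem in one dimension: mapping and escape}, Phys. Rev. Lett. 50 (1983), 1870--1872.

\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Ann. Physics 16 (1961), 407--466.

\bibitem{Lot} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{OPRSS} S. Ostlund, R. Pandit, D. Rand, H. Schellnhuber and E. Siggia, \emph{One-dimensional Schr\"odinger equation with an almost periodic potential}, Phys. Rev. Lett. 50 (1983), 1873--1876.

\bibitem{Pfe} P. Pfeuty, \emph{An exact result for the 1D random Ising model in a transverse field}, Phys. Lett. A 72 (1979), 245--246.

\bibitem{Pol} M. Pollicott, \emph{Analyticity of dimensions for hyperbolic surface diffeomorphisms}, Proc. Amer. Math. Soc. 143 (2015), 3465--3474.

\bibitem{Ray} L. Raymond, \emph{A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain}, preprint, 1995.

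\bibitem{Rue} D. Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Sut} A. S\"ut\H o, \emph{The spectrum of a quasiperiodic Schr\"odinger operator}, Comm. Math. Phys. 111 (1987), 409--415.

\bibitem{Tes} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.

\bibitem{Y1} W. N. Yessen, \emph{On the spectrum of 1D quantum Ising quasicrystal}, arXiv:1110.6894.

\bibitem{Y2} W. N. Yessen, \emph{Spectral analysis of tridiagonal Fibonacci Hamiltonians}, J. Spectr. Theory 3 (2013), 101--128.

\bibitem{Y} W. N. Yessen, \emph{Properties of 1D classical and quantum Ising models: rigorous results}, arXiv:1203.2221.

\end{thebibliography}

\end{document}
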